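\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\alb}{\mathrm{alb}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Af}{\mathbb{A}_{\mathrm f}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
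\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}

\title{On fibred correspondences of elliptic surfaces acting on $\CH_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon S\to B$ be a complex elliptic surface, and let $\Gamma$ be a correspondence from a smooth projective variety $X$ to $S$ that is compatible with $f$ and with a fibration of $X$ over a curve. We show that if $\Gamma$ annihilates $H^{2,0}(S)$, then it annihilates the Albanese kernel $\CH_0(X)_\alb$, except possibly when the $j$-map of $f$ is non-constant and has a critical value with complex multiplication by $\QQ(\sqrt{-2})$, $\QQ(\sqrt{-5})$ or $\QQ(\sqrt{-6})$.

Between surfaces of Kodaira dimension one, this applies to every cycle with no component of general type. No exception is needed for linear combinations of automorphisms of such surfaces, nor for the difference of two rational maps when $p_g(S)\geq 2$.
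\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\CC$.

For a smooth projective variety $X$, let $\CH_0(X)_\alb$ be the group of zero-cycles of degree zero with trivial Albanese image, modulo rational equivalence. On a surface this group should be governed by the holomorphic two-forms. The precise expectation is the generalized Bloch conjecture; see \cite[Section~11.2]{Voi03}.

\begin{conj}\label{conj}
Let $S$ be a smooth projective surface, $X$ a smooth projective variety and $\Gamma\in\CH^2(X\times S)$. If $\Gamma^*H^{2,0}(S)=0$, then $\Gamma_*\CH_0(X)_\alb=0$.
\end{conj}

For $p_g(S)=0$ this is the Bloch conjecture. It was proved for $\kappa(S)\leq1$ in \cite{BKL76}, and a proof in general is given in the recent preprint \cite{OAI26}. For $p_g(S)>0$, most work concerns the cycle $\Gamma_\sigma-\Delta_S$ of a symplectic automorphism $\sigma$. This case is settled for K3 surfaces \cite{Voi12,Huy12,LYZ23,CL26} and for abelian surfaces, with extensions to derived equivalences \cite{LYZ23,CL26,CLZ26}. Genus two fibrations are studied in \cite{DL26}. Our starting point is the theorem of Du and Liu \cite{DL21}: if $\kappa(S)=1$, then symplectic automorphisms act trivially on $\CH_0(S)_\alb$, except that for $p_g(S)=q(S)\in\{1,2\}$ they might act through a group of order at most $3$.

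We pass from automorphisms to arbitrary correspondences that respect an elliptic fibration $f\colon S\to B$. Call $\Gamma$ \emph{fibred} if it is represented by a cycle with the following property: there is a dominant rational map $g\colon X\dashrightarrow C$ to a curve such that $g\times f$ maps every component that dominates both $X$ and $S$ to a curve in $C\times B$. Call $f$ \emph{exceptional} if its $j$-map $B\to\PP^1$ is non-constant and one of its critical values is the invariant of an elliptic curve with complex multiplication by
\begin{equation}\label{eq: fields}
\QQ(\sqrt{-2}),\qquad \QQ(\sqrt{-5})\qquad\text{or}\qquad\QQ(\sqrt{-6}).
\end{equation}

Our main result is the following.

\begin{thm}\label{thm: main1}
Let $f\colon S\to B$ be an elliptic fibration which is not exceptional. Then Conjecture~\ref{conj} holds for every $X$ and every fibred correspondence $\Gamma\in\CH^2(X\times S)$.
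\end{thm}

\begin{cor}\label{cor: main}
Let $X$ and $S$ be surfaces of Kodaira dimension one, the elliptic fibration of $S$ not being exceptional. Then Conjecture~\ref{conj} holds for every cycle on $X\times S$ none of whose components is of general type. In particular, it holds for all linear combinations of graphs of rational maps.
\end{cor}

In two situations the exceptional fibrations are covered as well.

\begin{thm}\label{thm: main2}
Let $S$ be a smooth projective surface with $\kappa(S)=1$.
\begin{enumerate}
\item If $p_g(S)\geq2$, then two rational maps $X\dashrightarrow S$ that agree on $H^{2,0}(S)$ agree on $\CH_0(X)_\alb$.
\item An element of the group ring $\ZZ[\Aut(S)]$ that annihilates $H^{2,0}(S)$ annihilates $\CH_0(S)_\alb$.
\end{enumerate}
\end{thm}

The element $\sigma-1$ in (2) gives the theorem of Du and Liu without its exceptions. We have not been able to remove the hypothesis on $f$ from Theorem~\ref{thm: main1}. It enters only through Proposition~\ref{prop: formless}(2). We prove nothing about correspondences that are not fibred.

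Fibred correspondences do not act through a finite group, so one has to exclude nonzero nilpotent operators as well as idempotent ones. For this reason even the finite dimensionality of the motive of $S$ would not formally give Theorem~\ref{thm: main1}. Our approach is to treat all fibred correspondences at once. In Section~\ref{sec: red} we reduce to fibrewise isogenies and settle the isotrivial case. If $j$ is not constant, the isogenies over all base changes form a locally profinite group $\mc G$, which is an extension of an adelic group by a compact group $N$. We compare the representations of $\mc G$ on two-forms and on zero-cycles.

In Section~\ref{sec: group} we show that every nontrivial irreducible representation of $N$ has a stabilizer that is compact modulo scalars. The use of the congruence subgroup property here goes back to Serre's letter on noncongruence Hecke operators \cite{Tho89}. It follows that, apart from the $N$-invariants, only finite groups matter. These are treated in Section~\ref{sec: finite} by the spreading method of Voisin \cite{Voi14}, applied to hypergeometric families.

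The $N$-invariants come from elliptic modular surfaces. In Section~\ref{sec: modular} we obtain the required relations there from Noether--Lefschetz cycles on the eighth power of the universal elliptic K3 surface. The cohomological model for these relations is \cite{FM06}. Dividing by the theta series of an orthogonal complement is a device known from the modularity of special cycles; see \cite{YZZ09}.

\section{Fibred correspondences}\label{sec: red}

From now on Chow groups have rational coefficients, and we write $T(X)=\CH_0(X)_\alb\otimes\QQ$. Nothing is lost, because the Albanese kernel is torsion free \cite{Roj80}. The actions of $\Gamma$ on $T(X)$ and on $H^{2,0}(S)$ depend only on its restriction to the generic point of $X$. We call $\Gamma$ \emph{negligible} if both actions vanish, as happens when $\Gamma$ factors through a curve. We use two consequences of the Bloch--Srinivas decomposition (\cite{BS83}, \cite[Chapters 10 and 11]{Voi03}):
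\begin{enumerate}
\item[(A)] if $\Gamma_*\CH_0(X)$ is supported on a curve, then $\Gamma$ is negligible;
\item[(B)] if $\Gamma_*T(X)=0$, then $\Gamma^*H^{2,0}(S)=0$.
\end{enumerate}

Let $J\to B$ be the Jacobian fibration of $f$, with generic fibre $E$. A multisection gives a rational map $\phi\colon S\dashrightarrow J$ over $B$ that induces isomorphisms on $T$ and on $H^{2,0}$ (\cite{BKL76}, \cite[Lemmas 4.1 and 4.2]{DL21}). If $j$ is not constant, then $\Alb(J)=\Jac(B)$, and $T(J)$ is spanned by the cycles $[z]-[0]$ on general fibres \cite[Lemma~2.6]{DL21}. We denote such a cycle by $z$.

An \emph{isogeny map} is a dominant rational map between elliptic surfaces with section that restricts to isogenies on general fibres.

\begin{lem}\label{lem: red}
Let $\Gamma$ be fibred, with $\Gamma^*H^{2,0}(S)=0$. There are a generically finite surjection $p\colon X'\to X$, rational maps $\pi_\nu\colon X'\dashrightarrow J_\nu$ to elliptic surfaces with section, and $\QQ$-linear combinations $\Gamma_\nu$ of isogeny maps $J_\nu\dashrightarrow J$, such that $\Gamma_\nu^*H^{2,0}(J)=0$ and
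\[
\phi\circ\Gamma\circ p-\sum_\nu\Gamma_\nu\circ\pi_\nu
\]
is negligible.
\end{lem}

\begin{proof}
Choose $X'$ so that, up to negligible terms, $\phi\circ\Gamma\circ p=\sum n_i\psi_i$ for dominant rational maps $\psi_i\colon X'\dashrightarrow J$. Let $k$ be the algebraic closure of $\CC(C)$ in $\CC(X')$. As $\Gamma$ is fibred, $\psi_i$ induces an embedding $\beta_i\colon\CC(B)\to k$. Thus $\psi_i$ is a $\CC(X')$-point of $E_i=E\otimes_{\beta_i}k$. By Abel's theorem, the class of such a point modulo negligible correspondences is additive. It vanishes on $E_i(k)$.

Let $Y$ be a smooth projective model of $\CC(X')$ over $k$. After a finite extension of $k$, it has a rational point, and $\Alb(Y)$ is isogenous to the product of elliptic curves $E'_\nu$ and an abelian variety without elliptic factors. Let $\pi_\nu\colon Y\to E'_\nu$ be the projections and $J_\nu$ the elliptic surface of $E'_\nu$. Modulo constants and torsion, $\psi_i=\sum_\nu u_{i\nu}\pi_\nu$ with $u_{i\nu}\in\Hom(E'_\nu,E_i)_\QQ$. Put $\Gamma_\nu=\sum_in_i(\beta_i,u_{i\nu})$.

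The pullbacks to $Y$ of the invariant differentials of the $E'_\nu$ are linearly independent over $k$. Hence $\bigoplus H^{2,0}(J_\nu)\to H^{2,0}(X')$ is injective, and each $\Gamma_\nu^*$ vanishes.
\end{proof}

Since $p_*\colon T(X')\to T(X)$ is surjective, it suffices to treat combinations of isogeny maps.

\begin{prop}\label{prop: isotrivial}
Theorem~\ref{thm: main1} holds if $j$ is constant.
\end{prop}

\begin{proof}
Let $\rho\colon\tilde B\times F\dashrightarrow J$ be a trivializing base change. Since $\rho_*\rho^*=\deg\rho$, we may compose with the transpose of $\rho$ and assume that $S=B\times F$. By Lemma~\ref{lem: red}, and after precomposing with an isogeny map, we may also assume that $X=C\times F$ and
\[
\Gamma=D_1\times\mathrm{id}+D_2\times\alpha .
\]
Here $D_1,D_2$ are correspondences from $C$ to $B$, and $\alpha\in\End(F)\setminus\ZZ$. The second term is absent if $\End(F)=\ZZ$. The group $T(C\times F)$ is spanned by the products $a\times z$ of degree zero cycles. So only the homomorphisms $D_i\colon\Jac(C)\to\Jac(B)$ matter, and the hypothesis says that $D_1=-\alpha D_2$ on Lie algebras.

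If $D_2=0$, then $D_1=0$ and we are done. Otherwise let $A$ be the image of $D_2$. Then $D_1=-\vartheta D_2$, where $\vartheta\in\End(A)_\QQ$ acts on the Lie algebra as the scalar $\alpha$. Hence $A$ is isogenous to a power of $F$, with $\vartheta$ acting as $\alpha$. It remains to show that $\alpha w\times z=w\times\alpha z$ in $T(F\times F)$. For $\beta\in\End(F)$, the cycle
\[
w\times\beta w=[(w,\beta w)]-[(w,0)]-[(0,\beta w)]+[(0,0)]
\]
is additive in $w$, being a combination of three push-forwards of $[w]-[0]$. Therefore $w\times\beta z=-z\times\beta w$. The cases $\beta=\alpha$ and $\beta=1$ give the claim.
\end{proof}

\section{The group of isogenies}\label{sec: group}

In Sections~\ref{sec: group}--\ref{sec: modular} we assume that $j$ is not constant. Let $\FF$ be an algebraic closure of $\CC(B)$. Consider the morphisms $E_\FF\to E_\FF$ that cover a $\CC$-automorphism of $\FF$ and are isogenies. Inverting the nonzero integers, we obtain a group $\mc G$, with a central subgroup $\QQ^\times$ and a homomorphism $\deg\colon\mc G\to\QQ_{>0}$.

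A \emph{model} is a descent $E_k$ of $E_\FF$ to a subfield $k$ that is finite over $\CC(j)$. It gives an elliptic surface $J_k$ and a subgroup $K_k\cong\Gal(\FF/k)$ of $\mc G$. We declare these subgroups to be compact and open, and write $K_0$ for the one attached to $E$. Put
\[
\Omega=\varinjlim H^{2,0}(J_k),\qquad \mc L=\varinjlim\Hom_\QQ(T(J_k),\CC).
\]
The group $\mc G$ acts on both by pullback, and the $K_k$-invariants are the terms indexed by $k$. By a \emph{representation} of an open subgroup containing $\QQ^\times$ we mean a smooth right action $v\mapsto g^*v$ with $a^*v=av$ for $a\in\QQ^\times$. Both $\Omega$ and $\mc L$ are of this kind.

Every embedding of $\CC(B)$ in $\FF$ over $\CC$ extends to an automorphism of $\FF$. So a combination of isogeny maps to $J$ is given by an element $h\in\QQ[\mc G]$, and we have to prove that
\begin{equation}\label{eq: goal}
h^*\Omega^{K_0}=0\quad\Longrightarrow\quad h^*\mc L^{K_0}=0.
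\end{equation}

Let $\HH$ be the upper half plane and $E_\tau=\CC/(\ZZ\tau+\ZZ)$. An element $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $G^+=\GL_2^+(\QQ)$ acts by the quasi-isogenies
\begin{equation}\label{eq: action}
E_\tau\longrightarrow E_{g\tau},\qquad z\longmapsto \det(g)\,z/(c\tau+d).
\end{equation}
Embed the field $\FF_\infty$ of modular functions of all congruence levels in $\FF$, and identify $E_\FF$ with the universal curve. The action on the adelic Tate module gives an exact sequence (cf.\ \cite[Chapter~6]{Shi71})
\[
1\to N\to\mc G\to G\to1,\qquad G=\{g\in\GL_2(\Af)\mid\det g\in\QQ_{>0}\}.
\]
Here $N\cong\Gal(\FF/\FF_\infty)$, the degree becomes the determinant, and $G^+$ is dense in $G$.

\begin{prop}\label{prop: stab}
Let $\lambda$ be a nontrivial irreducible smooth representation of $N$. Then its stabilizer $\mc G_\lambda$ is open, and compact modulo $\QQ^\times$.
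\end{prop}

The proof uses three known results.
\begin{itemize}
\item A noncompact open subgroup of $\SL_2(\QQ_p)$ is the whole group (Tits; see \cite{Pra82}).
\item Every subgroup of finite index in $\SL_2(\ZZ[1/p])$ is a congruence subgroup \cite{Ser70}.
\item A topological central extension of $\SL_2(\Af)$ by $\RR/\ZZ$ that splits over $\SL_2(\QQ)$ is trivial \cite{Moo68,PR96}.
\end{itemize}

\begin{proof}
Openness is clear. Suppose that the image $H\subset G$ of $\mc G_\lambda$ is not compact modulo $\QQ^\times$. For almost all $p$ it contains $\SL_2(\ZZ_p)$, which fixes a unique point of the Bruhat--Tits tree. So the image of $H$ in $\mathrm{PGL}_2(\QQ_p)$ must be unbounded for some $p$. The open subgroup $H\cap\SL_2(\QQ_p)$ then has an unbounded normalizer and is not compact. Hence $H$ contains $H_p=\SL_2(\QQ_p)\times U$, with $U$ open in $\prod_{q\ne p}\SL_2(\ZZ_q)$. The group $\Gamma_p=H_p\cap\SL_2(\QQ)$ is a congruence subgroup of $\SL_2(\ZZ[1/p])$, and it is dense in $\SL_2(\RR)$.

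The finite extension of $\FF_\infty$ cut out by $\lambda$ comes from a cover of a modular curve. Its branch locus in $\HH$ is closed, discrete and $\Gamma_p$-invariant, hence empty. Thus the cover belongs to a subgroup of finite index in $\SL_2(\ZZ)$. In other words, $\lambda$ factors through the congruence kernel
\[
\mc C=\ker\bigl(\hat S\to\SL_2(\Af)\bigr),
\]
where $\hat S$ is the completion of $\SL_2(\QQ)$ with respect to all such subgroups. Let $\hat S_p\subset\hat H$ be the preimages of $\SL_2(\QQ_p)\subset H_p$. We claim:
\begin{quote}
$(*)$ Every continuous homomorphism from $\hat H$ to a profinite group is trivial on $\mc C$.
\end{quote}
Indeed, an open subgroup of finite index in $\hat H$ meets $\Gamma_p$ in a congruence subgroup. So it contains some $\Gamma(l)$, whose closure contains $\mc C$.

Applying $(*)$ to the conjugation action on $\mc C/\ker\lambda$, we find that this group is abelian. Thus $\lambda$ is a character, and it is fixed by $\hat S_p$. Let $s\in\hat S$ have trivial image in $\SL_2(\QQ_p)$. Then $\chi(x)=\lambda(sxs^{-1}x^{-1})$ is a continuous character of $\hat S_p$ with finite image. After shrinking $U$, its restriction to $\mc C$ is fixed by $\hat H$. Since $\SL_2(\QQ_p)$ is perfect, $\chi$ is determined by this restriction, so $\hat H$ normalizes $\ker\chi$. The quotient $\hat H/\ker\chi$ is profinite, and $(*)$ gives $\chi|_{\mc C}=1$. Hence $s$ fixes $\lambda$.

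It follows that all of $\hat S$ fixes $\lambda$. Pushing out along $\lambda$ gives a central extension of $\SL_2(\Af)$ that splits over $\SL_2(\QQ)$. It is trivial, so $\lambda$ extends to a continuous character of $\hat S$. As $\SL_2(\QQ)$ is perfect and dense, $\lambda=1$. This is a contradiction.
\end{proof}

\section{Representations without two-forms}\label{sec: finite}

Let $K\subset\mc G$ be an open subgroup that contains $\QQ^\times$ and is compact modulo $\QQ^\times$. Its representations are semisimple. Call a finite-dimensional representation $W$ \emph{formless} if $\Hom_K(W^\sigma,\Omega)=0$ for all its conjugates $W^\sigma$, $\sigma\in\Aut(\CC)$. If $K\supset N$, call $W$ \emph{mild} if, at every place of $\FF$ where the reduction of $E$ has complex multiplication by one of the fields \eqref{eq: fields}, all squares in the inertia subgroup of $N$ act trivially on $W$.

\begin{prop}\label{prop: formless}
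Let $W$ be formless. Then $\Hom_K(W,\mc L)=0$ in each of the following cases:
\begin{enumerate}
\item $\deg(K)\subset d^{\ZZ}\,\QQ^{\times2}$ for some $d\in\{2,3\}$;
\item $K\supset N$ and $W$ is mild.
\end{enumerate}
\end{prop}

We first consider some surfaces fibred in curves of higher genus. Let $(m,a)$ be $(12,5)$, $(8,3)$ or $(6,2)$, and put $e=3,4,6$ respectively. For $t\neq0,1,\infty$, let $D_t$ be the smooth projective curve
\[
z^m(x-1)=x^a(x-t),
\]
with $\mu_m$ acting on $z$. For a primitive character $\chi$ of $\mu_m$, the eigenspace $H^1(D_t)_\chi$ has dimension two. Its $(1,0)$-part is spanned by
\[
\eta_t=x^{-\alpha}(x-t)^{-\gamma}(x-1)^{\gamma-1}dx,\qquad \alpha=\{ca/m\},\quad\gamma=\{c/m\},
\]
where $c\in(\ZZ/m)^\times$ depends on $\chi$ and braces denote fractional parts. The periods of $\eta_t$ satisfy a hypergeometric equation with exponent differences $1-\alpha-\gamma$, $0$, $\alpha-\gamma$ at $t=0,1,\infty$. For $c=1$ these are $1/2$, $0$, $1/e$. So the ratio of two periods inverts the uniformization of the triangle orbifold $(2,\infty,e)$. In particular, the primitive eigenspaces remain irreducible on every finite cover of the $t$-line.

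\begin{lem}\label{lem: spread}
Let a finite group $A$ act on a smooth projective curve $C$, and let $t\colon C\to\PP^1$ be invariant and non-constant. Let $\Sigma\to C$ be an equivariant smooth projective model of the family $D_{t(b)}$, $b\in C$. Let $\varepsilon\in\QQ[A\times\mu_m]$ be a central idempotent involving only primitive characters of $\mu_m$. If $\varepsilon$ annihilates $H^{2,0}(\Sigma)$, then it annihilates $T(\Sigma)$.
\end{lem}

\begin{proof}
For $s\in\CC^\times$, define $\Sigma_s$ in the same way using $st$ in place of $t$.

(i) \emph{The idempotent $\varepsilon$ annihilates $H^{2,0}(\Sigma_s)$ for all $s$.} The space $H^{2,0}(\Sigma_s)_\chi$ consists of the square integrable forms $\beta\wedge\eta_{st}$, with $\beta$ a meromorphic differential on $C$. The condition on $\beta$ is $\int_C|\beta|^2\,\|\eta_{st}\|^2<\infty$. The function $\|\eta_t\|^2$ is positive and continuous for $t\neq0,1,\infty$, and grows logarithmically at $1$. At $0$ and $\infty$ it is comparable to a power of $|t|$ times a power of $|\log|t||$. Hence the condition on $\beta$ does not depend on $s$.

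(ii) Choose an equivariant smooth projective family $\mc S\to U$ with fibres $\Sigma_s$, where $U\subset\CC^\times$ is open and dense. The idempotent $\varepsilon$ annihilates $H^i(\Sigma_s)$ for $i\ne2$, by the irreducibility noted above. By (i), $\varepsilon H^2(\Sigma_s,\QQ)$ is spanned by divisor classes. Spread these out over a finite cover of $U$, take the trace, and shrink $U$. We obtain a cycle $Z$ on $\mc S\times_U\mc S$ which on each fibre is a combination of products of divisors and is cohomologous to $\varepsilon$.

We may assume that $R=\varepsilon-Z$ satisfies $R=\varepsilon R\varepsilon$ and is invariant under the diagonal action of $\mu_m$. As $U$ is an affine curve, the Leray spectral sequence puts the class of $R$ in the first cohomology of $U$ with coefficients in $(\varepsilon\times\varepsilon)H^3(\Sigma_s\times\Sigma_s)=0$. So $R$ is homologically trivial.

(iii) Let $\mc Q$ be the quotient of the free locus of $\mc S\times_U\mc S$ by the diagonal $\mu_m$. We claim that $\mc Q$ is birational to $C\times C\times\PP^3$. Mark the coordinates of the second factor by primes, and put $y=st(b)/x$, $y'=st(b')/x'$ and
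\[
v=\frac{x'}x,\qquad p=\frac{x'-1}{x-1},\qquad q=\frac{1-y'}{1-y},\qquad w=\frac{z'}z .
\]
Then $w^m=v^{a+1}q/p$ and $y'/y=t(b')/(v\,t(b))$. From $(b,b',v,p,w)$ we recover $x$, $x'$, $q$, $y$ and $s$ rationally, which proves the claim.

The cycle $R$ descends to a homologically trivial cycle on $\mc Q$. On a smooth projective compactification, the class of its closure is a Hodge class supported on the boundary divisor. By the semisimplicity of polarized Hodge structures and the Lefschetz $(1,1)$-theorem, it is the class of a cycle on the boundary. The group $\CH_0$ of the compactification is supported on a surface. So homological and algebraic equivalence agree on it in codimension two \cite[Theorem~1]{BS83}. It follows that $R$ is algebraically trivial on the free locus.

In $\Sigma_s\times\Sigma_s$, the complement of the free locus lies in a product of curves. Thus $\varepsilon$ differs from an algebraically trivial correspondence on $\Sigma_s$ by products of divisors. Algebraically trivial correspondences are nilpotent \cite{Voe95,Voi96}. Hence $\varepsilon\CH_0(\Sigma_s)=0$ for $s\in U$.

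(iv) A very general fibre is abstractly and equivariantly isomorphic to the geometric generic fibre, so the same vanishing holds there. The open parts $\Sigma_s^\circ$ where $z\ne0$, $x\ne1,\infty$ and $t\ne0,\infty$ form a smooth family over $\CC^\times$. Every point of $\Sigma_1^\circ$ is therefore a specialization of a point of the geometric generic fibre, and $\varepsilon\CH_0(\Sigma_1^\circ)=0$ by \cite[Section~20.3]{Ful98}. Now apply (A).
\end{proof}

For squarefree $n$, let $\Gamma_0(n)^+\subset G^+$ be generated by $\QQ^\times$, $\Gamma_0(n)$ and the Atkin--Lehner matrices. Let $K(n)\subset\mc G$ be the preimage of its closure. Our group $K$ fixes a vertex or the midpoint of an edge in each Bruhat--Tits tree. By strong approximation it is conjugate to a subgroup of some $K(n)$, and in case (1) we can take $n\mid d$. Induction from $K$ to $K(n)$ preserves formlessness and mildness. By Frobenius reciprocity, we may therefore assume that $K=K(n)$ and that $W$ is irreducible.

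Choose a model $E_k$ with full level $3$ structure such that $K_k$ is normal in $K$ and acts trivially on $W$. Let $C$ be the curve with function field $k$. The finite group $A=K/\QQ^\times K_k$ acts on $C$, and the quotient is the modular curve $X_0(n)^+$. This curve has one cusp.

\begin{proof}[Proof of Proposition~\ref{prop: formless}(1)]
For $n=1,2,3$, the orbifold $X_0(n)^+$ is the triangle orbifold $(2,\infty,e)$ with $e=3,4,6$. This gives an $A$-invariant function $t$ on $C$. Let $\chi$ be the character with $c=1$. On an open subset of $C$, the local systems $H^1(E_k)$ and $H^1(D_t)_\chi$ have isomorphic projectivizations, and their determinants have finite order. After enlarging $k$ they are isomorphic.

The space of homomorphisms of local systems $H^1(E_k)\to H^1(D_t)$ carries a Hodge structure, by the theorem of the fixed part. It is of type $(0,0)$, because its tensor product with $H^1(E_k)$ embeds in $H^1(D_t)$. Hence the primitive part of $\Jac(D_t)$ is isogenous over $k$ to a power of $E_k$. Moreover, the $\chi$-eigenspace of $\Hom(\Jac(D_t),E_k)\otimes\CC$ is a line, on which $K$ acts through a character $\kappa$.

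Homomorphisms between Jacobians of generic fibres are induced by correspondences between the surfaces. Pulling back along this line and its conjugates, we obtain $K$-equivariant maps
\begin{align*}
\Omega^{K_k}\otimes(\kappa^\sigma)^{-1}&\xrightarrow{\ \sim\ } H^{2,0}(\Sigma)_{\chi^\sigma}\qquad(\sigma\in\Aut(\CC)),\\
\mc L^{K_k}\otimes\kappa^{-1}&\lhook\joinrel\longrightarrow\Hom(T(\Sigma),\CC)_\chi .
\end{align*}
The second is injective because $T(J_k)$ is spanned by cycles on general fibres. Let $\varepsilon$ be the central idempotent of the Galois orbit of the representation $(W\otimes\kappa^{-1})\boxtimes\chi$ of $A\times\mu_m$. As $W$ is formless, $\varepsilon$ annihilates $H^{2,0}(\Sigma)$. By Lemma~\ref{lem: spread} it annihilates $T(\Sigma)$. So $W$ does not occur in $\mc L$.
\end{proof}

For the second case we count two-forms. Let $g_0$ be the genus of $X_0(n)^+$ and $\nu$ the number of its elliptic points. Let $e_x\in\{2,3,4,6\}$ be the order of an elliptic point $x$, and put $e_x=1$ at all other points. Let $\omega$ be the Hodge bundle on $C$. We let $g\in K$ act on $\omega$ and on $W$ by the normalized operator $g^*/\sqrt{\deg g}$, which has finite order.

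For each $x$, choose a place of $\FF$ above it, with centre $c\in C$. Choose $g_x\in K$ that fixes this place and acts on the cotangent line at $c$ by $\exp(2\pi i/|A_c|)$, where $A_c$ is the stabilizer of $c$. Write $\exp(2\pi ia_x)$ for the normalized eigenvalue of $g_x$ on $\omega_c$.

\begin{lem}\label{lem: count}
The sum of the multiplicities of $W$ and $\overline W$ in $\Omega$ is
\[
(4g_0-3+\nu)\dim W+\sum_x\delta_x(W),
\]
where
\[
\delta_x(W)=\sum_\alpha\bigl(\{a_x-\alpha\}+\{a_x+\alpha\}-\{2a_x\}\bigr)\geq0
\]
and $\exp(2\pi i\alpha)$ runs through the normalized eigenvalues of $g_x$ on $W$.
\end{lem}

\begin{proof}
We have $\Omega^{K_k}=H^0(C,K_C\otimes\omega)$, and $H^1$ of this bundle vanishes. The bundle $\omega^2$ is the pullback of the logarithmic canonical bundle of the orbifold $X_0(n)^+$. Hence
\[
\frac{2\deg\omega}{|A|}=2g_0-1+\sum_x\Bigl(1-\frac1{e_x}\Bigr),\qquad \{2a_x\}=\{1/e_x\}.
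\]
By Serre duality and Riemann--Roch for the sheaf of invariants of $\omega^{-1}\otimes W$, the multiplicity of $W$ is
\[
\Bigl(g_0-1+\frac{\deg\omega}{|A|}\Bigr)\dim W+\sum_x\sum_\alpha\{a_x-\alpha\}.
\]
Add the same expression for $\overline W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: formless}(2)]
Suppose first that $4g_0-3+\nu<0$. Then $X_0(n)^+$ is a triangle orbifold. Its area divided by $2\pi$ is $\frac16\prod_{p\mid n}\frac{p+1}2$, and is at most $2/3$, so $n\leq7$. For $n=5,6,7$ there are three elliptic points. Hence $n\leq3$, and (1) applies.

Otherwise Lemma~\ref{lem: count} gives $4g_0-3+\nu=0$ and $\delta_x(W^\sigma)=0$ for all $x$ and $\sigma$. Let $e_x=2$, and let $D\mid n$ be the squarefree part of $\deg g_x$. Replacing $g_x$ by $-g_x$ if necessary, we have $a_x=1/4$. The fibre at $c$ has complex multiplication by $\QQ(\sqrt{-D})$, and $\delta_x$ counts the eigenvalues with negative real part. Let $\zeta$ be a normalized eigenvalue of $g_x$ on $W$. The corresponding one on $W^\sigma$ is $\sigma(\sqrt D\zeta)/\sqrt D$. So all conjugates of $\sqrt D(\zeta+\zeta^{-1})$ are nonnegative.

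We claim that $\zeta=\pm i$ unless $D\in\{1,3\}$. Let $\zeta\neq\pm i$ have order $r$. The positivity forces $\sqrt D\in\QQ(\zeta)$. So the conductor $\mathfrak f$ of the quadratic character $\chi_D$ of $\QQ(\sqrt D)$ divides $r$, and
\[
\varphi(\mathfrak f)\leq\varphi(r)\leq\sum_{b\in(\ZZ/r)^\times}|\zeta^b+\zeta^{-b}|=\sum_{b}\chi_D(b)(\zeta^b+\zeta^{-b})\leq2\sqrt{\mathfrak f}.
\]
The second inequality is that of the arithmetic and geometric means, applied to a nonzero algebraic integer. The last is the bound for a Gauss sum. It follows that $\mathfrak f\in\{1,5,8,12,24\}$, that is, $D\in\{1,2,3,5,6\}$.

The element $-g_x^2/\deg g_x$ acts trivially on the fibre at $c$, and hence on all torsion points. So it lies in the inertia subgroup of $N$. If $D\in\{2,5,6\}$, mildness gives $\zeta^4=1$, which contradicts $\mathfrak f\mid r$. This proves the claim.

Put $d=3$ if $3\mid n$, and $d=2$ otherwise. Let $K'\subset K$ consist of the elements with degree in $d^\ZZ\QQ^{\times2}$. For $e_x=1,3,4,6$, the degree of $g_x$ is a square times $1,1,2,3$ respectively. Points of order $4$ occur only if $3\nmid n$, and points of order $6$ only if $3\mid n$. So if $g_x\notin K'$, then $e_x=2$ and all normalized eigenvalues of $g_x$ are $\pm i$. Twisting by a character of the elementary abelian $2$-group $K/K'$ therefore preserves the vanishing of every $\delta_x(W^\sigma)$. By Lemma~\ref{lem: count}, all these twists of $W$ are formless. Hence $W|_{K'}$ is formless, and we apply (1) to $K'$.
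\end{proof}

\section{Elliptic modular surfaces}\label{sec: modular}

Let $S_l$ be the elliptic modular surface of $\Gamma(l)$, for $l\geq3$. Then $\mc L^N$ is the union of the duals of the groups $T(S_l)$. The space $\Omega^N$ consists of the cusp forms of weight $3$ for congruence subgroups, with
\[
(g^*F)(\tau)=\det(g)^2(c\tau+d)^{-3}F(g\tau)\qquad(g\in G^+).
\]
The aim of this section is the following result.

\begin{prop}\label{prop: modular}
Let $K\subset G$ be compact and open, and let $h\in\QQ[G]$. If $h^*$ annihilates $(\Omega^N)^K$, then it annihilates $(\mc L^N)^K$.
\end{prop}

We begin with elliptic K3 surfaces. Let $P=H^0(\PP^1,\mc O(8)\oplus\mc O(12))$, and let $\mc X\to P$ be the family of Weierstrass surfaces $y^2=x^3+a(t)x+b(t)$. Let $P^\circ\supset P_0$ be the open sets where the surface has at most rational double points, respectively is smooth. Powers of families are fibre powers. Denote by $\iota_i$ the inversion on the $i$-th factor of $\mc X^8$.

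\begin{lem}\label{lem: eight}
A class of codimension $9$ on $\mc X^8$, or on $\mc X^8|_{P_0}$, which is symmetric and is anti-invariant under every $\iota_i$, is zero.
\end{lem}

\begin{proof}
By the localization sequence, it suffices to show that the projector onto such classes annihilates the cycles on each piece of an invariant stratification of $\mc X^8$. It annihilates the subvarieties that are fixed pointwise by some $\iota_i$. So we may assume that all eight points $(t_i,x_i,y_i)$ lie off the zero section and have $y_i\neq0$.

Consider the locus $t_1=t_2=t_3$. Divide it by the permutations and the even sign changes of these three points. In the quotient they are replaced by $u(x)=\prod_{i\leq3}(x-x_i)$ and $z=y_1y_2y_3$. Write $u=x^3+a(t_1)x+b(t_1)+v$, with $\deg v\leq2$. The only relation is $z^2=-\prod_\theta v(\theta)$, where $\theta$ runs through the roots of the Weierstrass cubic. The involution induced by $\iota_1$ is the element $s=-1$ of the $\CC^\times$-action $(v,z)\mapsto(s^2v,s^3z)$. So it acts trivially on Chow groups, and this locus contributes nothing.

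We may now assume that no three $t_i$ agree. Stratify according to which pairs have the same $t$, and which of those have the same $x$. On a stratum, the equations prescribe $b$ at no more than eight points and $a$ at no more than four. Hence the stratum is an affine bundle over the corresponding variety of configurations $(t_i,x_i,y_i)_i$. If some $(t_i,x_i)$ differs from all the others, then scaling $y_i$ extends $\iota_i$ to a $\CC^\times$-action on this variety. Again there is no contribution.

In the remaining strata the points form four pairs, the points of each pair being equal or opposite. These strata have codimension $8$. Their components are affine bundles over open subsets of the fourth power of $\{(t,x,y)\mid y\neq0\}$. Since $y$ trivializes $\mc O(6)$, their Picard groups are torsion.
\end{proof}

Let $\mc R$ parametrize elliptic K3 surfaces with a section and a Weierstrass equation, and let $\mc Y\to\mc R$ be the universal surface. Thus $\mc R$ is Artin's space of simultaneous resolutions of $\mc X|_{P^\circ}$ \cite{Art74}. It is a smooth algebraic space of finite type, quasi-separated but not separated. We use the intersection theory of \cite{Kre99} on it. The map $\mc R\to P^\circ$ is bijective, and is an isomorphism over $P_0$.

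Let $M$ be the orthogonal complement of the section and the fibre in $H^2$, with the form $Q(x)=-x^2/2$. It is the even unimodular lattice of signature $(18,2)$. By local Torelli, the local period maps from $\mc R$ to the period domain $\mc D$ of $M$ are submersions. By global Torelli and the surjectivity of the period map, $\mathrm O(M)\backslash\mc D$ is the coarse space of the separated Deligne--Mumford stack of Weierstrass K3 surfaces; see \cite{Mir81} and \cite[Chapter~7]{OO21}.

For $n\geq1$, let $\mc N_n\to\mc R$ parametrize the divisor classes $x\in M$ with $Q(x)=n$. This morphism is finite and unramified. Locally it is the disjoint union of the preimages of the hyperplanes $x^\perp$, so $\mc N_n$ is smooth. Normalize the universal line bundle $x$ along the point $t=\infty$ of the zero section. Let $Z_n\in\CH^9(\mc Y^8)$ be the push-forward of the exterior power $x^{\times8}$ from $\mc Y^8_{\mc N_n}$.

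\begin{lem}\label{lem: NL}
There are $c_n\in\QQ$ and $\gamma_n\in\CH^8(\mc Y^8_{\mc N_1})$, with $c_1=1$, such that $Z_n$ is the push-forward of $\gamma_n$ and the following holds. At a point of $\mc N_1$ with root $r$, the component in $M_\QQ^{\otimes8}$ of the class of $\gamma_n$ is $c_nr^{\otimes8}$, modulo tensors that have the dual of the quadratic form in two of their slots.
\end{lem}

\begin{proof}
The quotient of a smooth Weierstrass surface by the inversion is a Hirzebruch surface, so the inversion acts on $M$ as $-1$. By Lemma~\ref{lem: eight}, $Z_n$ vanishes over $P_0$. The complement of $P_0$ in $\mc R$ is the image of $\mc N_1$, and this gives $\gamma_n$.

This complement is irreducible, since a singularity at a given point $(t,x,0)$ imposes three independent linear conditions on $(a,b)$. Its general point has only two roots $\pm r$. So $r\mapsto-r$ permutes the components of $\mc N_1$ transitively. We make $\gamma_n$ invariant under this involution.

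The tensor in question is flat, and is a Hodge class on an open subset of $\mc D\cap r^\perp$. It is therefore fixed by the generic Hodge group $\mathrm{SO}(r^\perp)$. As $r^\perp$ has rank $19>8$, it is built from $r$ and the quadratic form, by classical invariant theory.
\end{proof}

Give $M_2(\QQ)$ the quadratic form $\det$, and let $L\subset M_2(\QQ)$ be an even lattice. Let $\Lambda$ be a positive definite even lattice of rank $16$, together with an anti-isometry between the discriminant forms of $L$ and $\Lambda$. The resulting overlattice of $L\oplus\Lambda$ is a copy of $M$. Choose $l\geq3$ such that left multiplication by $\Gamma(l)$ on the first summand preserves $M$. For an isotropic vector $\xi\in\Lambda_\CC$, define the finite sum
\[
\rho_n=\sum_{\substack{x=(x_0,x_1)\in\Gamma(l)\backslash M\\ Q(x)=n,\ \det x_0>0}}(x_1,\xi)^7\,[x_0]\ \in\ \CC[\Gamma(l)\backslash G^+].
\]

\begin{lem}\label{lem: relation}
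For all $\tau_0\in\HH$ and $z\in E_{\tau_0}$, we have $(\rho_n-c_n\rho_1)z=0$ in $T(S_l)\otimes\CC$.
\end{lem}

\begin{proof}
Identify $M_2(\QQ)$ with $\Hom(H_1(E_{\tau_0}),H_1(E_\tau))_\QQ$, linearly and compatibly with \eqref{eq: action}. Declaring $\Lambda$ to consist of Hodge classes, we get a variation of Hodge structure of K3 type on $M$ over $\Gamma(l)\backslash\HH$. A vector $x$ with $x_0=0$ is Hodge everywhere. If $\det x_0>0$, it is Hodge exactly at $\tau=x_0\tau_0$, where its period has a simple zero. No other vector is ever Hodge.

We claim that, on a finite cover $C\to\Gamma(l)\backslash\HH$ by a smooth curve, this variation is induced by a morphism $C\to\mc R$. After a finite cover, the period map lifts to the stack of Weierstrass surfaces. After a further one, the family has a simultaneous resolution \cite{Art74}, and the two variations are isomorphic. The base of the Weierstrass family is a $\PP^1$-bundle over $C$. It is trivial, because $C$ is affine and $\mathrm{Pic}(C)$ is divisible. The Hodge bundle is torsion, as it comes from the open modular curve, so it becomes trivial on an \'etale cover. We then have a global Weierstrass equation, which proves the claim.

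For very general $c\in C$ above $\tau$, the rational transcendental lattices of $\mc Y_c$ and $E_{\tau_0}\times E_\tau$ are Hodge isometric via $x\mapsto x_0$. This projection is algebraic. Indeed, the abelian surface has a Shioda--Inose partner \cite{Mor84}, and rational Hodge isometries between the transcendental lattices of K3 surfaces of Picard number at least $11$ are algebraic \cite{Muk87}. The vector $\xi$ is a combination of divisor classes. After one more finite cover, all these cycles extend over $C$.

Contract the last seven factors of $\mc Y_C^8$ with $\xi$, apply the projection to the first factor, evaluate on $z$, and push forward. This gives a homomorphism from $\CH^9(\mc Y_C^8)$ to the complexified group of zero-cycles on the universal curve over $\Gamma(l)\backslash\HH$. On a cycle in a fibre $\mc Y_c^8$, its value depends only on the cohomology class in that fibre. This is because a divisor on $E_{\tau_0}\times E_\tau$ acts on $z$ through the homomorphism it defines. Up to a fixed sign, $x^{\otimes8}$ goes to $(x_1,\xi)^7x_0z$. The error terms in Lemma~\ref{lem: NL} go to zero, since $(\xi,\xi)=0$ and $\xi$ has no component in $M_2(\CC)$.

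Now pull back the identity of Lemma~\ref{lem: NL} to $C$. The one-dimensional components of $\mc N_n\times_{\mc R}C$ have $x_0=0$. By the excess intersection formula they contribute cycles in fibres, and our homomorphism annihilates these. An isolated point above $c$ contributes with the ramification index of $C\to\Gamma(l)\backslash\HH$ at $c$. The same applies to $\mc N_1$. Thus $(\rho_n-c_n\rho_1)z$, multiplied by the degree of the cover, vanishes on the universal curve.

On $S_l$ this cycle is then supported on the fibres over the cusps. These are connected unions of rational curves, so it is supported on the zero section. It is also anti-invariant under the inversion, and hence zero.
\end{proof}

Call a function $\Phi\colon G^+\to\CC$ \emph{admissible} if it is left invariant under some $\Gamma(l)$, satisfies $\Phi(ax)=a\Phi(x)$ for $a\in\QQ^\times$, and vanishes on all the elements $\rho_n-c_n\rho_1$ of sufficiently divisible level. By Lemma~\ref{lem: relation}, $x\mapsto\ell(xz)$ is admissible for $\ell\in\mc L^N$. By (B), so is $x\mapsto(x^*F)(\tau_0)$ for $F\in\Omega^N$.

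For $\varphi$ in the Schwartz space $\mc S(M_2(\Af))$ and $l$ sufficiently divisible, define the formal series
\[
F_\Phi(\varphi)=\frac1{[\SL_2(\ZZ):\Gamma(l)]}\sum_{x\in\Gamma(l)\backslash G^+}\varphi(x)\Phi(x)\,q^{\det x},\qquad q=e^{2\pi i\tau}.
\]
Let $\psi$ be the character of $\Af$ with $\psi(b)=e^{-2\pi ib}$ for $b\in\QQ$. Let $r$ be the associated Weil representation of $\SL_2(\Af)$. In it, $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ multiplies $\varphi(x)$ by $\psi(b\det x)$, and $\diag(a,a^{-1})$ sends $\varphi(x)$ to $|a|^2\varphi(ax)$.

We need a special case of M\"uller's solution of the basis problem \cite{Mul24}. Let $D$ be a discriminant form of signature $0$ mod $8$ whose $p$-ranks are at most $4$. Then the cusp forms of weight $15$ for the Weil representation of $D$ are spanned by the theta series, with harmonic polynomials of degree $7$, of the positive definite even lattices of rank $16$ whose discriminant form is identified with $D$.

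\begin{lem}\label{lem: modularity}
If $\Phi$ is admissible, then $F_\Phi(\varphi)\in\Omega^N$, and
\begin{equation}\label{eq: equiv}
\gamma^*F_\Phi(r(\gamma)\varphi)=F_\Phi(\varphi)\qquad\text{for all }\gamma\in\SL_2(\QQ).
\end{equation}
\end{lem}

\begin{proof}
Put $c(q)=\sum c_nq^n$. Let $F_L$ be the vector of values of $F_\Phi$ on the characteristic functions of the cosets in $L^\vee/L$. It is odd. Admissibility says that $\langle F_L,\theta\rangle\in\CC\,c(q)$ for the theta series $\theta$ of $\Lambda$ with polynomial $(\cdot,\xi)^7$. These polynomials span the harmonic ones. So the same holds for every cusp form $\theta$ of weight $15$ for the dual Weil representation of $L$.

At a point $\tau$ that is not elliptic for $\SL_2(\ZZ)$, the values of these forms span all odd vectors. Indeed, on the modular curve $X(l)$, the sheaf of cusp forms of weight $15$ vanishing on the orbit of $\tau$ is isomorphic to $K_{X(l)}\otimes\omega$. It has no $H^1$, and we can average over $\SL_2(\ZZ/l)$. Solving linear equations, we find that $F_L/c$ is the expansion of a meromorphic modular form of weight $-15$ for the Weil representation of $L$. Its poles in $\HH$ lie at elliptic points.

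Apply this first to $\Phi(x)=(x^*F)(\tau_0)$, with $F=\eta(\tau)^3\eta(7\tau)^3$. Let $\varphi$ be the characteristic function of the integral matrices congruent to $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ mod $7$. Then $F_\Phi(\varphi)$ is a nonzero multiple of $\sum(T_nF)(\tau_0)q^n=F(\tau_0)F$. Hence $c$ is a meromorphic modular form of weight $18$ for a congruence subgroup.

Now let $\Phi\neq0$ be any admissible function. All the $F_\Phi(\varphi)$ are meromorphic modular forms of weight $3$. For $\gamma\in\SL_2(\ZZ)$, the left side of \eqref{eq: equiv} equals $u_\gamma F_\Phi(\varphi)$, where the meromorphic function $u_\gamma=(c|_{18}\gamma)/c$ does not depend on $\varphi$. For upper triangular $\gamma$, \eqref{eq: equiv} follows directly from the definition of $F_\Phi$. These elements generate $\SL_2(\QQ)$. So such a function $u_\gamma$ exists for every $\gamma$, and $u_{\gamma\delta}=(u_\gamma\circ\delta)u_\delta$.

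The Weyl element $w$ normalizes the diagonal torus. Hence $u_w$ is invariant under $\tau\mapsto a^2\tau$ for $a\in\QQ^\times$, and is constant. Then $\gamma\mapsto u_\gamma$ is a character of the perfect group $\SL_2(\QQ)$, which proves \eqref{eq: equiv}.

The set of points of $\HH$ at which some $F_\Phi(\varphi)$ has a pole is discrete and $\SL_2(\QQ)$-invariant, so it is empty. Cuspidality follows from \eqref{eq: equiv}, because all exponents are positive.
\end{proof}

It remains to interpret Lemma~\ref{lem: modularity} through Shimizu's theta correspondence \cite{Shz72}. Put $d_u=\diag(u,1)$. On $\tilde{\mc S}=\mc S(M_2(\Af)\times\Af^\times)$ there are three commuting actions $r$, $\mathsf L$, $\mathsf R$ of $\GL_2(\Af)$. For $\gamma\in\SL_2$ they are given by
\begin{gather*}
(r(\gamma)\varphi)(\cdot,u)=r(d_u\gamma d_u^{-1})\varphi(\cdot,u),\qquad r(d_a)\varphi(x,u)=\varphi(x,ua),\\
\mathsf L(g)\varphi(x,u)=|\det g|^{-2}\varphi(g^{-1}x,u\det g),\\
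\mathsf R(g)\varphi(x,u)=\varphi(xg,u/\det g).
\end{gather*}
We need the full theta lift, and not only its semisimple quotient.

\begin{lem}\label{lem: theta}
Let $\pi=\bigotimes\pi_p$ be an irreducible smooth left $\GL_2(\Af)$-module with all $\pi_p$ infinite-dimensional. Then the space of $r$-coinvariants of $\tilde{\mc S}\otimes\pi^\vee$ is, under $\mathsf L$, a sum of copies of $\pi'=\pi\otimes|\det|^{-1}$.
\end{lem}

\begin{proof}
It suffices to prove the corresponding statement over $\QQ_p$. Let $\Theta$ be the local space of coinvariants, and $U$ the upper unipotent subgroup. Write $x=(x_1\,|\,x_2)$ in columns, and put
\[
\varphi^\sharp((x_1\,|\,v),u)=\int\varphi((x_1\,|\,x_2),u)\,\psi(u\det(v\,|\,x_2))\,dx_2 .
\]
Then $\mathsf R(U)$ multiplies $\varphi^\sharp(x,u)$ by $\psi(bu\det x)$. The twisted Jacquet module for $(\mathsf R(U),\psi)$ is therefore the Schwartz space of $\{u\det x=1\}\cong\GL_2(\QQ_p)$. On it, $r(g)$ is right translation by $g/\det g$, and $\mathsf L(g)$ is $|\det g|^{-1}$ times left translation. Hence $\Theta_{\mathsf R(U),\psi}\cong\pi'$ under $\mathsf L$. Taking the adjugate of $x$ exchanges the roles of $\mathsf L$ and $\mathsf R$. So $\Theta_{\mathsf L(U),\psi}$ is irreducible and infinite-dimensional under $\mathsf R$.

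Recall that $\SL_2$ acts trivially on any smooth $\GL_2$-module whose twisted Jacquet module is zero. Let $b$ be an element of the Hecke algebra that annihilates $\pi'$. By exactness, $\mathsf L(b)\Theta$ has zero twisted Jacquet module for $\mathsf R$. So $\mathsf L(b)$ factors through the $\mathsf R(\SL_2)$-coinvariants $\Theta_1$ of $\Theta$. It suffices to show that $\Theta_1=0$. For then the Hecke algebra acts on $\Theta$ through its simple quotient $\pi'\otimes\pi'^\vee$.

The twisted Jacquet module of $\Theta_1$ for $\mathsf L$ is zero, so $\mathsf L(\SL_2)$ acts trivially on $\Theta_1$. The centre acts by a character, since $\mathsf L(a)=|a|^{-2}r(a)$ for scalars $a$. If $\Theta_1\neq0$, we thus get a surjective $r$-equivariant map $\tilde{\mc S}\to\pi$ that transforms under $\mathsf L$ by a character. Its composite with the Whittaker functional of $\pi$ must be a nonzero multiple of
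\[
\varphi\longmapsto\int_{\GL_2(\QQ_p)}\varphi(x,1/\det x)\,\chi(\det x)\,d^\times x
\]
for some character $\chi$. Take $\varphi(x,u)=\chi(u)$ on $M_2(\ZZ_p)\times\ZZ_p^\times$, and zero elsewhere. The Kirillov function of its image is proportional to $\chi(a)(1+p+\dots+p^{v_p(a)})$ for $a\in\ZZ_p$. Its germ at $0$ involves two characters with ratio $|\cdot|$. This does not happen in the Kirillov model of an irreducible representation \cite[Sections 2 and 3]{JL70}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: modular}]
Let $G$ act on $\Omega^N$ on the left by $(g^{-1})^*$. The induced module $\tilde\Omega=\Ind_G^{\GL_2(\Af)}\Omega^N$ is the space of adelic cusp forms of weight $3$. It is a direct sum of modules $\pi$ as in Lemma~\ref{lem: theta}. The Petersson product makes $\pi\otimes|\det|^{-1/2}$ unitary, so $\pi'^\vee\cong\bar\pi$.

As a $G$-module, $\tilde\Omega$ embeds in the product of the conjugates of $\Omega^N$ by the elements $d_u$, $u\in\hat\ZZ^\times$. These are Galois conjugates of $\Omega^N$, because the modular tower is defined over $\QQ$ and its components are permuted transitively by the Galois group \cite[Chapter~6]{Shi71}. Since $h$ is rational, $h^*$ annihilates the $K$-invariants of every $\pi$ and every $\bar\pi$. Dually, $e_Kh$ annihilates every $\pi'$, where $e_K$ denotes averaging over $K$.

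Fix $z\in E_{\tau_0}$. For $\ell\in\mc L^N$, let $\Phi(x)=\ell(xz)$, and define $\tilde F_\ell\colon\tilde{\mc S}\to\Omega^N$ by the finite sum
\[
\tilde F_\ell(\varphi)=\sum_{u\in\QQ_{>0}}d_u^*F_\Phi(\varphi(\cdot,u)).
\]
By Lemma~\ref{lem: modularity}, this map is equivariant for $r(G^+)$. A change of variables gives $\tilde F_{g^*\ell}=\tilde F_\ell\circ\mathsf L(g)$ for $g\in G^+$. Both statements extend to $G$ by density. By Frobenius reciprocity, $\tilde F_\ell$ lifts to an $r$-equivariant map $\tilde{\mc S}\to\tilde\Omega$. Lemma~\ref{lem: theta} then shows that $\tilde F_\ell\circ\mathsf L(e_Kh)=0$.

If $\ell$ is fixed by $K$, this says that $\tilde F_{h^*\ell}=0$. Evaluate at the characteristic function of $(1+lM_2(\hat\ZZ))\times\hat\ZZ^\times$, with $l$ sufficiently divisible. The coefficient of $q$ is a nonzero multiple of $(h^*\ell)(z)$. As $z$ is arbitrary, $h^*\ell=0$.
\end{proof}

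\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm: main1}]
By Lemma~\ref{lem: red} and Proposition~\ref{prop: isotrivial}, it remains to prove \eqref{eq: goal}. Decompose $\mc L$ under the compact group $N$. Proposition~\ref{prop: modular} deals with $\mc L^N$. By Proposition~\ref{prop: stab}, the rest is generated by finite-dimensional irreducible representations $W$ of groups $\mc G_\lambda$, where $\lambda\ne1$ and $W|_N$ is $\lambda$-isotypic. The translates of $W$ by distinct cosets of $\mc G_\lambda$ lie in distinct isotypic components. So $W$ generates a copy of the compactly induced representation $I(W)$ of $\mc G$. We must show that $h^*I(W)^{K_0}=0$.

We may assume that $I(W)^{K_0}\neq0$. After conjugation, $\lambda$ has a nonzero vector fixed by $N\cap K_0$, the Galois group of $\FF$ over $\CC(B)(E_{\mathrm{tors}})$. Consider a place with complex multiplication by one of the fields \eqref{eq: fields}. There $\CC(B)/\CC(j)$ is unramified, because $f$ is not exceptional. Since $j\neq0,1728,\infty$, the torsion field has ramification index at most $2$ over $\CC(B)$. So the squares in the inertia subgroups of $N$ at all these places lie in $N\cap K_0$. They generate a normal subgroup of $N$, which therefore acts trivially in $\lambda$. Hence $W$ is mild.

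By Proposition~\ref{prop: formless}(2), some conjugate $W^\sigma$ embeds in $\Omega$. It generates a copy of $I(W^\sigma)=I(W)^\sigma$. Thus $h^*$ annihilates the $K_0$-invariants of $I(W)^\sigma$. Since $h$ has rational coefficients, it annihilates those of $I(W)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: main}]
A component that dominates both surfaces has Kodaira dimension one. The fibres of its elliptic fibration map to covering families of curves of geometric genus at most one on $X$ and on $S$. Such curves are fibres of the Iitaka fibrations. So the cycle is fibred.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main2}]
(1) If one of the two maps is not dominant, then neither is the other, and both are negligible. Otherwise, take two independent two-forms on $S$. Their ratio is a non-constant function $t$ on $B$, by the canonical bundle formula, and it has the same pullback under both maps. So the difference of the two graphs is fibred. By Proposition~\ref{prop: isotrivial}, we may assume that $j$ is not constant.

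In the proof of Lemma~\ref{lem: red}, each $\Gamma_\nu$ is now a difference of two terms. As $p_g>0$, if one term is zero then so is the other. It is therefore enough to prove \eqref{eq: goal} for $h=g_1-g_2$. Equivalently, we must show that the pointwise stabilizer $K\subset\mc G$ of $\Omega^{K_0}$ fixes $\mc L^{K_0}$.

The group $K$ fixes $t$ and meets $\QQ^\times$ trivially, so it embeds in $\Gal(\FF/\CC(t))$. Hence it contains $K_0$ with finite index, and $\deg(K)=1$. A nontrivial irreducible representation of $K$ with a nonzero $K_0$-fixed vector does not occur in $\Omega$, and neither do its conjugates. By Proposition~\ref{prop: formless}(1), applied to $\QQ^\times K$, it does not occur in $\mc L$. Thus $\mc L^{K_0}=\mc L^K$.

(2) Again we may assume that $j$ is not constant. Under $\phi$, the action of $\Aut(S)$ on $T(S)$ and $H^{2,0}(S)$ becomes that of the induced automorphisms of $J$ \cite[Section~4]{DL21}. These preserve the zero section and the function $j$. So they lie in a finite group $K/K_0$, where $K\subset\mc G$ is compact and contains $-1$. A rational element of the group ring that annihilates $\Omega^{K_0}$ annihilates every irreducible representation of $K/K_0$ with a conjugate in $\Omega$. By Proposition~\ref{prop: formless}(1), every constituent of $\mc L^{K_0}$ is of this kind.
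\end{proof}

\end{document}
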